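# The orbit method for solvable Lie supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salmasian classified the irreducible unitary representations of nilpotent Lie supergroups by nonnegative coadjoint orbits. We extend the orbit method to simply connected solvable Lie supergroups. Such a supergroup is of type I exactly when its nonnegative orbits are locally closed and integral. Its unitary dual is then parametrized by these orbits together with equivariant Clifford modules. If the adjoint action has no nonzero purely imaginary eigenvalues, the dual modulo parity is homeomorphic to the space of nonnegative orbits.

## 1. Introduction

### Conventions

Throughout, $\mathcal G=(G,\mathfrak g)$ is a finite-dimensional Lie supergroup with $G$ connected, simply connected and solvable. Hilbert spaces are separable. Unitary representations $(\pi,\rho,\mathcal H)$ are those of [CCTV, S], and morphisms are even bounded intertwiners. The set of classes of irreducible representations is $\widehat{\mathcal G}$.

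Put $P(A)=-i\,d\pi(A)$ for $A\in\mathfrak g_0$ and $P(X)=\rho(X)$ for $X\in\mathfrak g_1$, and extend $P$ complex linearly. These operators are continuous on the Fréchet space $\mathcal H^\infty$ and are $G$-equivariant. On $\mathcal H^\infty$,
$$P(x)^*=P(\bar x),\qquad [P(A),P(x)]=-iP([A,x]),\qquad P(X)P(Y)+P(Y)P(X)=P([X,Y]) \tag{1}$$
for even $A$ and odd $X,Y$.

We often use *stability* [CCTV, Prop. 2]: odd operators that satisfy the axioms on a dense, graded, $G$-invariant space of smooth vectors extend uniquely to a unitary representation, and that space is a core for them.

Unitary representations of $\mathcal G$ are the nondegenerate representations of a $C^*$-algebra $\mathcal A$ [NS2]. We give $\widehat{\mathcal G}$ the topology of $\widehat{\mathcal A}$. We call $\mathcal G$ *type I* if $\mathcal A$ is, that is, if every unitary representation has a type I endomorphism algebra.

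For $\lambda\in\mathfrak g_0^*$, let $B_\lambda(X,Y)=\lambda([X,Y])$ on $\mathfrak g_1$, and put
$$\mathfrak g_0^+=\{\lambda:B_\lambda\ge0\}.$$

### Previous results

- Salmasian [S] proved that for nilpotent $\mathcal G$ there is a bijection between $\mathfrak g_0^+/G$ and $\widehat{\mathcal G}$ modulo parity change. He mentions similar unpublished work of Duflo.
- Neeb and Salmasian related unitary representations to invariant cones and highest weight modules [NS1]. They proved that $\mathcal A$ is CCR for a class of supergroups that includes the nilpotent ones [NS2].
- Carmeli, Cassinelli, Toigo and Varadarajan [CCTV] developed the little group method for semidirect products of supertranslation groups by Lie groups.
- For $\mathfrak g_1=0$, the solvable theory is due to Auslander–Kostant [AK] and Pukánszky [P1–P3]. The topological statement for exponential groups is due to Leptin–Ludwig [LL].

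To my knowledge, no orbit classification or type I criterion was known for solvable supergroups, even with exponential even part.

### The main theorem

Let a Lie group $S$ act orthogonally on a Euclidean space $(E,B)$. An *$(S,E)$-module* is a graded Hilbert space with an even unitary representation $\tau$ of $S$ and a linear map $c$ from $E$ to odd bounded self-adjoint operators, such that
$$c(X)c(Y)+c(Y)c(X)=B(X,Y),\qquad \tau(g)c(X)\tau(g)^{-1}=c(gX).$$
The map $c$ extends to the complex Clifford algebra $\mathrm{Cl}(E)$. If $A$ acts skew-symmetrically on $E$, then $\operatorname{spin}A\in\mathrm{Cl}(E)$ denotes the unique linear combination of elements $XY-YX$ whose commutator action on $E$ is $A$.

For $\lambda\in\mathfrak g_0^+$, let $E_\lambda$ be the orthogonal complement of the image of $[[\mathfrak g_1,\mathfrak g_1],\mathfrak g_1]$ in $\mathfrak g_1/\operatorname{rad}B_\lambda$. The stabilizer $G_\lambda$ acts on it orthogonally. A *Clifford datum at $\lambda$* is the class of an irreducible $(G_\lambda,E_\lambda)$-module $\tau$ with
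$$d\tau(A)=i\lambda(A)+c(\operatorname{spin}A)\qquad(A\in\operatorname{Lie}G_\lambda).$$
As usual, $\lambda$ is *integral* if $G_\lambda$ has a unitary character with differential $i\lambda$. Let $\mathcal X$ be the set of pairs $(\lambda,\tau)$ with $\lambda\in\mathfrak g_0^+$ integral and $\tau$ a Clifford datum at $\lambda$.

**Theorem 1.** *Let $\mathcal G$ be a Lie supergroup with $G$ connected, simply connected and solvable.*

**(a)** *Formula (8) below defines an injection $\mathcal X/G\to\widehat{\mathcal G}$, $(\lambda,\tau)\mapsto\Pi_{\lambda,\tau}$, which commutes with parity change.*

**(b)** *$\mathcal G$ is type I if and only if every orbit in $\mathfrak g_0^+$ is locally closed and integral. In that case the map in (a) is a bijection.*

**(c)** *If $G$ is exponential, with any action on $\mathfrak g_1$, then $\mathcal G$ is type I and (a) induces a bijection $\mathfrak g_0^+/G\to\widehat{\mathcal G}/\text{parity}$.*

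**(d)** *If no $\operatorname{ad}A$ with $A\in\mathfrak g_0$ has a nonzero purely imaginary eigenvalue on $\mathfrak g$, this bijection is a homeomorphism. Its inverse sends $\Pi$ to the orbit of the isotypic representation $\Pi|_G$.*

The main theorem of [S] is the bijection in (d) for nilpotent $\mathfrak g$. Section 9 shows that the inducing construction of [S] does not suffice for solvable supergroups, that $\mathcal G$ can be type I when $G$ is not, and that (d) can fail under the hypothesis of (c).

The proof first splits off a super Fock space (Theorem 5), with no type I assumption. It then compares the remaining supergroup with its even part. The use of invariant cones follows [NS1]. The even part of Proposition 3 and the idea of factoring out Fock space come from the theory of invariant cones and highest weight representations [N]. Untwisting little groups by the spin representation follows [CCTV].

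## 2. Structure

Write $V=\mathfrak g_1$ and $\mathfrak a=[V,V]$. We begin with an observation:
$$\text{every one-dimensional quotient of the $\mathfrak a$-module $V_{\mathbb C}$ is trivial.} \tag{2}$$
Indeed, let $\phi\neq0$ be a functional with $\phi([A,X])=\alpha(A)\phi(X)$. The identity $[[X,X],X]=0$ gives $\alpha([X,X])\phi(X)=0$ for all $X$. Hence the polynomial $\alpha([X,X])$ vanishes, and $\alpha=0$.

Let $\mathfrak j_0\subset\mathfrak g_0$ be the annihilator of $\mathfrak g_0^+$, and let $\mathfrak j_1=\bigcap_{\lambda\in\mathfrak g_0^+}\operatorname{rad}B_\lambda$. Both are $G$-invariant. Also $\mathfrak j_0\subset\mathfrak a$, because $\mathfrak a^\perp\subset\mathfrak g_0^+$.

The equivariant quadratic map $X\mapsto[X,X]$ from $V/\mathfrak j_1$ to $\mathfrak a/\mathfrak j_0$ vanishes only at $0$, by Cauchy–Schwarz. So, for any norms on these quotients,
$$|X|^2\le \text{const}\cdot|[X,X]|. \tag{3}$$

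**Lemma 2.** *Let $\mathfrak z=\{A\in\mathfrak a:[A,\mathfrak a]\subset\mathfrak j_0\}$. Then $[\mathfrak z,V]\subset\mathfrak j_1$. The space $\mathfrak j=\mathfrak j_0\oplus\mathfrak j_1$ is an ideal that acts trivially in every unitary representation.*

*Proof.* By (3), each $A\in\mathfrak z$ generates a bounded group on $V/\mathfrak j_1$, so it acts semisimply there. Elements of $[\mathfrak a,\mathfrak z]\subset\mathfrak z$ also act nilpotently, by Lie's theorem, so they act as zero. The eigenspaces of $A$ in $(V/\mathfrak j_1)_{\mathbb C}$ are therefore direct summands as $\mathfrak a$-modules. Each has a one-dimensional quotient, so all eigenvalues vanish by (2). This proves $[\mathfrak z,V]\subset\mathfrak j_1$.

Since $\mathfrak j_0\subset\mathfrak z$ and $[\mathfrak j_1,V]\subset\mathfrak j_0$, the space $\mathfrak j$ is an ideal. For every smooth vector $v$, the functional $A\mapsto\langle P(A)v,v\rangle$ lies in $\mathfrak g_0^+$. Hence $P(\mathfrak j_0)=0$, and then $P(\mathfrak j_1)=0$ by (1). ∎

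Dividing $\mathcal G$ by the connected normal subgroup corresponding to $\mathfrak j$ preserves simple connectedness. It does not change the representations, the nonnegative orbits, integrality, or the Clifford data. **We assume from now on that $\mathfrak j=0$.** Then $\mathfrak z$ is the centre of $\mathfrak a$, and $[\mathfrak z,V]=0$.

The closed convex invariant cone
$$C=\{A\in\mathfrak a:\lambda(A)\ge0\text{ for all }\lambda\in\mathfrak g_0^+\}$$
contains no affine line. It contains every $[X,X]$, so it has interior points in $\mathfrak a$. If $H$ is one, then $e^{\mathbb R\operatorname{ad}H}$ preserves the compact neighbourhood $\{A:H\pm A\in C\}$ of $0$. With (3), this shows that $\operatorname{ad}H$ is semisimple with imaginary spectrum on $\mathfrak a\oplus V$.

Choose an interior point $H_0$ that is regular in $\mathfrak a$. Then $\mathfrak t=\ker(\operatorname{ad}H_0|_{\mathfrak a})$ is a Cartan subalgebra of $\mathfrak a$. It is nilpotent and spanned by interior points of $C$. So it is abelian and acts diagonalizably on $(\mathfrak a\oplus V)_{\mathbb C}$.

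Write the Fitting decomposition of $\mathfrak g$ under $\mathfrak t$, with even and odd parts, as
$$\mathfrak g=\mathfrak m\oplus\mathfrak w,\qquad \mathfrak m=\mathfrak l\oplus U,\qquad \mathfrak w=W\oplus V'.$$
Here $\mathfrak m$ is the generalized zero weight space. Since $\mathfrak a$ is an ideal of $\mathfrak g_0$, we have $\mathfrak a=\mathfrak t\oplus W$, and $\mathfrak t=\mathfrak l\cap\mathfrak a$ is an abelian ideal of $\mathfrak l$ containing $\mathfrak z$. Moreover
$$[U,U]\subset\mathfrak t,\qquad[\mathfrak t,U]=0.$$
The space $\mathfrak w_{\mathbb C}$ is a sum of $\mathfrak m$-invariant spaces $\mathfrak w^\alpha$, with $0\ne\alpha\in\mathfrak t^*$, on which $H\in\mathfrak t$ acts by $i\alpha(H)$.

**Proposition 3.** *We have $[\mathfrak w,\mathfrak w]\subset\mathfrak z$ and $V'=[W,U]=[\mathfrak a,V]$. The space $\mathfrak u=\mathfrak z\oplus W$ is an ideal of $\mathfrak g_0$.*

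*Proof.* Every abelian ideal of $\mathfrak a$ is central. Indeed, for $A$ in such an ideal and $H\in C$, the points $e^{t\operatorname{ad}A}H=H+t[A,H]$ lie in $C$ for all $t$, so $[A,H]=0$.

Define $\mathfrak u=\mathfrak z+[\mathfrak a,\mathfrak a]$, a nilpotent ideal of $\mathfrak g_0$ containing $W$. Its centre is $\mathfrak z$, by the previous paragraph. If it had nilpotency class $k\ge3$, the $(k-1)$st term of its lower central series would be a noncentral abelian ideal of $\mathfrak a$. So $[\mathfrak u,\mathfrak u]\subset\mathfrak z$, and hence $\mathfrak u=\mathfrak z\oplus W$.

Let $A\in\mathfrak u$ and $X\in V$. Then $e^{t\operatorname{ad}A}X$ is a polynomial in $t$. Since $(\operatorname{ad}A)^3\mathfrak a=0$, (3) gives $|e^{t\operatorname{ad}A}X|^2=O(t^2)$. Thus $(\operatorname{ad}A)^2V=0$, so the operators of $\mathfrak u$ on $V$ anticommute. They also commute, because $[\mathfrak z,V]=0$. Hence $[\mathfrak u,[\mathfrak u,V]]=0$.

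The $\mathfrak a$-module $(V/[\mathfrak u,V])_{\mathbb C}$ is a sum of characters, so it is trivial by (2). Therefore $V'\subset[\mathfrak a,V]=[\mathfrak u,V]$, which gives $[\mathfrak u,V']=0$. It follows that $[\mathfrak u,V]=[W,U]\subset V'$.

Finally, $[V',V']$ centralizes $\mathfrak u$. Suppose $H+Y$ centralizes $\mathfrak u$, with $H\in\mathfrak t$ and $Y\in W$. Then $[H,W]\subset W\cap\mathfrak z=0$, so $H\in\mathfrak z$. Then $Y$ is central in $\mathfrak u$, so $Y=0$. Thus $[V',V']\subset\mathfrak z$. ∎

The weights of $V'$ occur in $W$, so no weight of $\mathfrak w_{\mathbb C}$ vanishes on $H_0$. Put $\mathfrak w^\pm=\bigoplus_{\pm\alpha(H_0)>0}\mathfrak w^\alpha$. These spaces are complex conjugate, and they are abelian by Proposition 3.

Let $L,T,N,Z$ be the connected subgroups with Lie algebras $\mathfrak l,\mathfrak t,\mathfrak u,\mathfrak z$. They are closed and simply connected. Put $\mathcal M=(L,\mathfrak m)$. The surjection $L\ltimes N\to G$ has connected kernel, so $L\cap N=Z$. Every element of $G$ is therefore uniquely $l\exp Y$ with $l\in L$ and $Y\in W$.

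Extend functionals on $\mathfrak t$ or $\mathfrak l$ by zero on $W$, and put
$$\Omega=\{\nu\in\mathfrak t^*:B_\nu\ge0\text{ on }V\},\qquad \mathfrak l^+=\{\lambda\in\mathfrak l^*:\lambda|_{\mathfrak t}\in\Omega\}=\mathfrak g_0^+\cap W^\perp.$$
The set $\Omega$ is a closed convex $L$-invariant cone on which $H_0$ is nonnegative. Averaging over the compact closure of $e^{\operatorname{ad}\mathfrak t}$ on $\mathfrak a\oplus V$ shows that $\lambda|_{\mathfrak t}\in\Omega$ for every $\lambda\in\mathfrak g_0^+$.

For homogeneous $x,y\in\mathfrak w^+$, define $h(x,y)\in\mathfrak z_{\mathbb C}$ to be $i[x,\bar y]$ if both are even, $[x,\bar y]$ if both are odd, and $0$ otherwise. By (1), the supercommutator of $P(\bar y)$ and $P(x)$ is $P(h(x,y))$. We claim that
$$\nu\circ h\text{ is positive semidefinite for every }\nu\in\Omega. \tag{4}$$
On the odd part this follows from $B_\nu\ge0$. Distinct weight spaces are orthogonal. For even $x\in\mathfrak w^\alpha\subset\mathfrak w^+$, the polynomial $\nu(e^{t\operatorname{ad}(x+\bar x)}H_0)$ is nonnegative and has degree at most two. Its $t^2$ coefficient is $\alpha(H_0)\,\nu(h(x,x))$. This proves (4).

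## 3. Orbits

For $\nu\in\Omega$, put $E_\nu=U/\operatorname{rad}(B_\nu|_U)$. If $\lambda\in\mathfrak l^+$ restricts to $\nu$, then $E_\lambda=E_\nu$, since $[U,V']\subset W$.

**Lemma 4.** *Inclusion gives a bijection $\mathfrak l^+/L\to\mathfrak g_0^+/G$. Let $\lambda\in\mathfrak l^+$. Restriction from $G_\lambda$ to $L_\lambda$ is bijective on characters with differential $i\lambda$ and on Clifford data. The orbit $G\lambda$ is locally closed if and only if $L\lambda$ is.*

*Proof.* For $\lambda\in\mathfrak g_0^+$, the function $n\mapsto\lambda(nH_0)$ on $N$ is a nonnegative polynomial of degree at most two in $\log n$. So it attains its minimum, say at $n_0$. Then $n_0^{-1}\lambda$ vanishes on $[W,H_0]=W$. This gives surjectivity.

Now let $\lambda\in\mathfrak l^+$, and let $W_\lambda$ be the radical of the form $\omega_\lambda=\lambda([\cdot,\cdot])$ on $W$. For $Y\in W$,
$$(\exp Y\cdot\lambda)|_W=-\omega_\lambda(Y,\cdot).$$
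Also $\exp W_\lambda$ fixes $\lambda$, because $[W,\mathfrak l]\subset W$. Hence $G\lambda\cap\mathfrak l^*=L\lambda$ and $G_\lambda=L_\lambda\exp W_\lambda$. This gives injectivity.

The characters and Clifford data in question are trivial on $\exp W_\lambda$, since $\lambda(W)=0$ and $W$ acts trivially on $V/V'$. Conversely, one defined on $L_\lambda$ extends by $\tau(l\exp Y)=\tau(l)$. To see that this is multiplicative, note that $L_\lambda$ normalizes $W_\lambda$ and
$$\exp Y\exp Y'=\exp(\tfrac12[Y,Y'])\exp(Y+Y').$$
For $Y,Y'\in W_\lambda$, the element $[Y,Y']\in\mathfrak z\cap\mathfrak l_\lambda$ is killed by $\lambda$ and acts trivially on $V$.

If $G\lambda$ is locally closed, so is $G\lambda\cap\mathfrak l^*=L\lambda$. For the converse, recall that an orbit is locally closed exactly when its orbit map is open onto it. Let $g_n\lambda\to\lambda$, write $g_n=\exp(Y_n)l_n$, and put $\lambda_n=l_n\lambda$.

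Since $N$ fixes $\mathfrak z$, we have $\lambda_n|_{\mathfrak z}\to\lambda|_{\mathfrak z}$. So $\omega_{\lambda_n}\to\omega_\lambda$, and all these forms have the same rank. As $\omega_{\lambda_n}(Y_n,\cdot)\to0$, there are $Y_n'\in Y_n+W_{\lambda_n}$ with $Y_n'\to0$. Since $\exp Y_n\in\exp(Y_n')Z\exp W_{\lambda_n}$, the points $\exp(-Y_n')g_n\lambda$ lie in $L\lambda$, and they tend to $\lambda$. If $L\lambda$ is locally closed, they equal $l_n'\lambda$ with $l_n'\to1$. Then $g_n\lambda=\exp(Y_n')l_n'\lambda$, as required. ∎

## 4. Splitting off Fock space

For a unitary representation of $T$, let $\mathsf e$ be its spectral measure on $\mathfrak t^*$. Let $\operatorname{Rep}_\Omega(\mathcal M)$ and $\operatorname{Rep}_\Omega(L)$ be the categories of unitary representations for which $\mathsf e$ is supported in $\Omega$.

**Theorem 5.** *There is an equivalence $\mathcal F:\operatorname{Rep}_\Omega(\mathcal M)\to\operatorname{Rep}(\mathcal G)$ that preserves adjoints and commutes with parity change.*

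*Proof.* In a representation of $\mathcal G$ or $\mathcal M$, let $\mathcal H_c^\infty$ be the space of smooth vectors with compact $T$-spectrum. For $\phi\in C_c^\infty(\mathfrak t^*)$, the operator $\phi(\mathsf e)=\int\phi\,d\mathsf e$ is the integral of $\pi|_T$ against a Schwartz function. It preserves $\mathcal H^\infty$, since $\operatorname{Ad}T$ has polynomial growth. Hence $\mathcal H_c^\infty$ is dense. It is invariant under $L$ and under the Lie superalgebra, and $P(x)$ translates spectra by $\alpha$ when $x\in\mathfrak w^\alpha$.

*Step 1: the inner product.* Let $\mathcal U$ be the $*$-algebra defined by the relations (1). After rescaling generators, it is the enveloping algebra of $\mathfrak g_{\mathbb C}$. For $(\sigma,\rho,\mathcal K)\in\operatorname{Rep}_\Omega(\mathcal M)$, let $\mathfrak w^-$ act by zero on $\mathcal K_c^\infty$, and put
$$\mathcal D=\mathcal U\otimes_{\mathcal U(\mathfrak m_{\mathbb C}+\mathfrak w^-)}\mathcal K_c^\infty=\operatorname{Sym}(\mathfrak w^+)\otimes\mathcal K_c^\infty,$$
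where $\operatorname{Sym}$ is the supersymmetric algebra.

Let $\beta:\mathcal U\to\mathcal U(\mathfrak m_{\mathbb C})$ be the Poincaré–Birkhoff–Witt projection along $\mathfrak w^+\mathcal U+\mathcal U\mathfrak w^-$. The Hermitian form
$$\langle u\otimes v,u'\otimes v'\rangle=\langle\beta(u'^*u)v,v'\rangle$$
is $L$-invariant and makes $\mathcal D$ a $*$-module. Since $\mathfrak z$ commutes with $\mathfrak w$, for $u,u'\in\operatorname{Sym}(\mathfrak w^+)$ it equals
$$\int_\Omega(u,u')_\nu\,d\langle\mathsf e(\nu)v,v'\rangle, \tag{5}$$
where $(\cdot,\cdot)_\nu$ is the boson–fermion Fock form of $\nu\circ h$. It is positive semidefinite by (4). Divide $\mathcal D$ by its null space, and let $\mathcal F(\mathcal K)$ be the completion.

*Step 2: integration.* The group $L$ acts unitarily and continuously on $\mathcal F(\mathcal K)$, with derivative $iP$ on $\mathcal D$. In each fibre of (5), $\mathfrak z$ acts by scalars and $W$ acts by sums of creation and annihilation operators. The usual bounds on these are uniform for $\nu$ in a compact set. So for $f\in\mathcal D$ and $Y_j\in\mathfrak u$,
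$$\|P(Y_1)\cdots P(Y_n)f\|\le C_f^{\,n+1}\sqrt{n!}\,|Y_1|\cdots|Y_n|. \tag{6}$$

By Nelson's theorem on analytic vectors [Nel, §9], the exponential series define a unitary representation of $N$. The series show that it is $L$-covariant and agrees with the action of $L$ on $Z$. We obtain a unitary representation $\pi$ of $G=LN$. The space $\mathcal D$ is invariant under the generators belonging to a basis of $\mathfrak g_0$, so it consists of smooth vectors.

For $X\in V$ and $Y\in\mathfrak u$ we have $[Y,[Y,X]]=0$. Hence
$$P(X)(iP(Y))^n=(iP(Y))^nP(X)-n(iP(Y))^{n-1}P([Y,X]).$$
Summing the series using (6), we find that the closure of $P(X)$ satisfies
$$\overline{P(X)}\,\pi(g)f=\pi(g)P(g^{-1}X)f\qquad(f\in\mathcal D)$$
for $g\in N$. This is clear for $g\in L$, so it holds for all $g\in G$. The axioms of a unitary representation therefore hold on the span of $\pi(G)\mathcal D$. By stability, $\mathcal F(\mathcal K)$ is a unitary representation of $\mathcal G$.

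A morphism $r$ intertwines spectral measures, so (5) gives $\|1\otimes r\|\le\|r\|$. Thus $\mathcal F(r)=1\otimes r$ makes $\mathcal F$ an adjoint-preserving functor.

*Step 3: ground states.* For a representation $\mathcal H$ of $\mathcal G$, put
$$\mathcal H^\circ=\{v\in\mathcal H_c^\infty:P(\mathfrak w^-)v=0\}.$$
This space is invariant under $L$, $\mathfrak m$ and the operators $\phi(\mathsf e)$. By stability, its closure $\mathcal H^{\rm vac}$ is a representation of $\mathcal M$, and it depends functorially on $\mathcal H$.

For smooth $v$, the functional $H\mapsto\langle P(H)v,v\rangle$ on $\mathfrak t$ lies in $\Omega$. So $P(H)\ge0$ for all $H$ in the dual cone of $\Omega$, and $\mathsf e$ is supported in $\Omega$. In particular $P(H_0)\ge0$. Each weight vector of $\mathfrak w^-$ lowers the spectrum of $P(H_0)$ by a fixed positive amount. Hence all sufficiently long products of them kill a given vector of $\mathcal H_c^\infty$. It follows that $\mathcal H^\circ\neq0$ whenever $\mathcal H\ne0$.

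*Step 4: the functors are mutually inverse.* A ground state in $\mathcal F(\mathcal K)$ is orthogonal to $P(\mathfrak w^+)\mathcal D$, which is dense in $(1\otimes\mathcal K)^\perp$. Conversely, $1\otimes\mathcal K_c^\infty$ consists of ground states. So $\mathcal F(\mathcal K)^{\rm vac}=\mathcal K$.

Given $\mathcal H$, the map $u\otimes v\mapsto uv$ from $\operatorname{Sym}(\mathfrak w^+)\otimes\mathcal H^\circ$ to $\mathcal H$ is isometric, by the definition of the form. Its domain is dense in $\mathcal F(\mathcal H^{\rm vac})$, by (5) and the invariance of $\mathcal H^\circ$ under the cutoffs $\phi(\mathsf e)$. It intertwines $\mathcal U$ and $L$, and its closure intertwines $N$ by (6). By stability, the closure is a morphism. The orthogonal complement of its range is a subrepresentation without nonzero ground states, so it is zero. ∎

## 5. Comparing $\mathcal M$ with $L$

Let $(\sigma,\rho,\mathcal K)\in\operatorname{Rep}_\Omega(\mathcal M)$, and disintegrate $\mathcal K=\int^\oplus\mathcal K_\nu$ with respect to $\mathsf e$. For $X\in U$, the operator $\rho(X)$ commutes with $T$, and $\rho(X)^2=\frac12P([X,X])$. So $\rho(X)$ is bounded on the spectral subspaces of bounded sets and is decomposable. Its fibres $c_\nu(X)$ make almost every $\mathcal K_\nu$ a graded $\mathrm{Cl}(E_\nu)$-module.

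**Proposition 6.** *An irreducible object of $\operatorname{Rep}_\Omega(\mathcal M)$ restricts to a finite sum of irreducible representations of $L$. The category $\operatorname{Rep}_\Omega(\mathcal M)$ is type I if and only if $\operatorname{Rep}_\Omega(L)$ is.*

*Proof.* Let $d=\dim U$. Apply Gram–Schmidt for $\frac12B_\nu$ to a fixed basis of $U$. This gives measurable vectors $e_1(\nu),\dots,e_d(\nu)\in E_\nu$, whose nonzero members form an orthonormal basis. Let $\gamma_j$ have fibre $c_\nu(e_j(\nu))$ where $e_j(\nu)\neq0$, and fibre $1$ elsewhere. Let $\gamma_0$ be the grading operator.

The maps $\operatorname{Ad}\gamma_j$ are commuting involutions of the algebra $\sigma(T)'$ of decomposable operators. Put
$$\Phi=\prod_{j=0}^d\tfrac12(1+\operatorname{Ad}\gamma_j).$$
Let $\Psi_\nu$ be the Haar average over the unitary group of the finite-dimensional algebra generated by $\gamma_0$ and $c_\nu(U)$. On each fibre, $\Phi_\nu=\Psi_\nu\Phi_\nu=\Psi_\nu$. This description involves no basis, so $\Phi$ commutes with conjugation by $\sigma(L)$. Thus $\Phi$ restricts to a normal conditional expectation
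$$\sigma(L)'\to\operatorname{End}_{\mathcal M}(\mathcal K),\qquad\text{with }\Phi(x)\ge2^{-d-1}x\text{ for }x\ge0.$$

If $\mathcal K$ is irreducible, $\Phi$ sends each nonzero projection to a scalar at least $2^{-d-1}$. So $\sigma(L)'$ has at most $2^{d+1}$ mutually orthogonal nonzero projections. This proves the first claim.

By Tomiyama's theorem [T], the range of a faithful normal conditional expectation on a type I von Neumann algebra is type I. So $\operatorname{Rep}_\Omega(\mathcal M)$ is type I if $\operatorname{Rep}_\Omega(L)$ is.

Conversely, let $(\sigma,\mathcal K)\in\operatorname{Rep}_\Omega(L)$. Give $\bigwedge U_{\mathbb C}\otimes\mathcal K_c^\infty$ the form (5), now using the fermionic Fock form of $\frac12B_\nu$. Let $L$ act diagonally. Let $X\in U$ act by exterior multiplication plus the contraction that replaces a factor $X'$ by the operator $\frac12P([X,X'])$ on $\mathcal K_c^\infty$. These operators are symmetric and equivariant, and they satisfy (1). By stability, the completion is an object $\widetilde{\mathcal K}$ of $\operatorname{Rep}_\Omega(\mathcal M)$.

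The map $r\mapsto1\otimes r$ embeds $\sigma(L)'$ in $\operatorname{End}_{\mathcal M}(\widetilde{\mathcal K})$. Compression to $1\otimes\mathcal K$ gives a normal conditional expectation onto this copy. It is faithful because $1\otimes\mathcal K$ generates $\widetilde{\mathcal K}$. Tomiyama's theorem now gives the other implication. ∎

Fix $\nu\in\Omega$, and put $K=L_\nu$ and $E=E_\nu$. We use Mackey's theorem in the following form. Induction is an equivalence from the representations of $K$ on which $T$ acts by $e^{i\nu}$ to the representations of $L$ whose spectral measure is concentrated on $L\nu$.

If $(\eta,c)$ is a $(K,E)$-module on which $T$ acts by $e^{i\nu}$, then $\operatorname{Ind}_K^L\eta$ becomes a representation of $\mathcal M$ by
$$(\rho(X)f)(l)=c(l^{-1}X)f(l).$$
Here induced functions are equivariant on the right, and stability is applied to the smooth vectors with compact support modulo $K$. The next lemma is a version of the little group theorem of [CCTV].

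**Lemma 7.** *This functor is an equivalence onto the representations of $\mathcal M$ whose spectral measure is concentrated on $L\nu$.*

*Proof.* By Mackey's theorem, such a representation restricts to $L$ as $\operatorname{Ind}\eta$, with $\eta$ graded. Fibrewise Clifford multiplication is a bounded $L$-map
$$\operatorname{Ind}(E_{\mathbb C}\otimes\eta)=\int^\oplus(E_{\nu'})_{\mathbb C}\otimes\mathcal K_{\nu'}\longrightarrow\operatorname{Ind}\eta.$$
By Mackey's theorem again, it is induced by a $K$-map $E_{\mathbb C}\otimes\eta\to\eta$. This is the required $c$; its relations follow from those in the fibres. An induced intertwiner commutes with $\rho$ exactly when the inducing map commutes with $c$. ∎

## 6. The type I criterion

For $\lambda\in\mathfrak l^*$, let $X(\lambda)$ be the set of unitary characters of $L_\lambda$ with differential $i\lambda$. Let $\chi_\lambda$ be the character of the identity component $L_\lambda^0$ with that differential. The group $L_\lambda\cap[L,L]$ is connected, being a stabilizer for a unipotent action. So all commutators of $L_\lambda$ lie in $L_\lambda^0$. The *reduced stabilizer* is
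$$\bar L_\lambda=\{x\in L_\lambda:\chi_\lambda(xyx^{-1}y^{-1})=1\text{ for all }y\in L_\lambda\}.$$
It equals $L_\lambda$ exactly when $\lambda$ is integral. We use two classical results.

**(AK)** [AK; B]. Let $\chi\in X(\lambda)$. Let $\mathfrak p$ be a positive $L_\lambda$-invariant polarization that satisfies Pukánszky's condition and is strongly admissible for the nilradical. Holomorphic induction gives an irreducible representation $\pi_{\lambda,\chi}$ of $L$, independent of $\mathfrak p$. Two of these are equivalent exactly when their parameters are $L$-conjugate.

Vergne's construction [B, Ch. IV] provides such a polarization as $\sum_j\operatorname{rad}(\lambda([\cdot,\cdot])|_{\mathfrak l_j})$. Here $(\mathfrak l_j)$ is a suitable flag of ideals of $\mathfrak l_{\mathbb C}$, which may refine any given chain of real ideals through the nilradical. Taking $\mathfrak t$ in the chain, we get $\mathfrak t\subset\mathfrak p$.

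**(P)** [P1–P3]; see also the summary in [BB, §2]. Consider pairs $p=(\lambda,\chi)$, where $\chi$ is a unitary character of $\bar L_\lambda$ extending $\chi_\lambda$. Each determines a primitive ideal $J(p)$ of $C^*(L)$, and every primitive ideal arises in this way. For integral $\lambda$, $J(p)=\ker\pi_{\lambda,\chi}$. The ideal $J(p)$ is the kernel of a normal (traceable) factor representation. That representation is type I exactly when $L\lambda$ is locally closed and $[L_\lambda:\bar L_\lambda]<\infty$.

A representation with kernel $J(p)$ has $T$-spectrum $\overline{L\lambda|_{\mathfrak t}}$. Indeed, the spectrum depends only on the kernel. Pukánszky constructs one such representation by induction from $\bar L_\lambda[L,L]$. On the intersection of this group with the nilradical, the inducing representation is the Kirillov representation attached to $\lambda$. Since $\lambda+(\mathfrak l_\lambda+[\mathfrak l,\mathfrak l])^\perp\subset L\lambda$, the induced representation restricts to the nilradical as a direct integral of $L$-conjugates of the Kirillov representation attached to $\lambda$.

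**Lemma 8.** *$\operatorname{Rep}_\Omega(L)$ is type I if and only if every orbit in $\mathfrak l^+$ is locally closed and integral. In that case its irreducible objects are the $\pi_{\lambda,\chi}$ with $\lambda\in\mathfrak l^+$.*

*Proof.* Assume the orbit condition. A factor representation in $\operatorname{Rep}_\Omega(L)$ has kernel $J(p)$ with $\lambda\in\mathfrak l^+$. The normal representation with this kernel is type I, so $C^*(L)/J(p)$ contains the compact operators as an essential ideal. Every factor representation with kernel $J(p)$ is therefore a multiple of $\pi_{\lambda,\chi}$.

Conversely, assume the category is type I. By (P), every $\lambda\in\mathfrak l^+$ has a locally closed orbit and $[L_\lambda:\bar L_\lambda]<\infty$. Suppose $\lambda\in\mathfrak l^+$ is not integral. Then some commutator $xyx^{-1}y^{-1}$ in $L_\lambda$ equals $\exp A$, with $A\in\mathfrak l_\lambda$ and $\lambda(A)\ne0$. Choose $t>0$ with $t\lambda(A)\notin2\pi\mathbb Q$. Then
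$$\chi_{t\lambda}(x^nyx^{-n}y^{-1})=e^{int\lambda(A)}\ne1\qquad(n\neq0),$$
so $\bar L_{t\lambda}$ has infinite index in $L_{t\lambda}$. But $t\lambda\in\mathfrak l^+$, a contradiction. ∎

Lemma 4, Theorem 5, Proposition 6 and Lemma 8 together prove the type I criterion in Theorem 1(b).

## 7. Construction and classification

Fix $\nu\in\Omega$, and keep the notation $K=L_\nu$ and $E=E_\nu$.

### Removing the spin twist

By Lie's theorem for the action of $L$ on $U_{\mathbb C}$, the unitary $K$-module $E_{\mathbb C}$ is a sum of restrictions of characters of $L$. Dividing these characters by their absolute values, we may take them unitary. So $E$ is an orthogonal sum of $K$-stable lines and planes. On the $j$th plane, $k$ acts by $e^{\vartheta_j(k)J_j}$, where $J_j$ is a rotation generator and $\vartheta_j:L\to\mathbb R$ is a continuous homomorphism.

Let $K'\subset K$ be the subgroup that acts trivially on the lines. It is open and normal, and $K/K'$ is finite abelian. Define a homomorphism from $K$ to the even unitaries of $\mathrm{Cl}(E)$ by
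$$s(k)=\exp\sum_j\vartheta_j(k)\operatorname{spin}J_j.$$
Its values are fixed by $K$, its differential is $\operatorname{spin}$, and $s|_T=1$. For $k\in K'$, conjugation by $s(k)$ is the action of $k$ on $\mathrm{Cl}(E)$.

For a closed subgroup $S\subset K$ and an $(S,E)$-module $\eta$, put
$$\eta^\flat(k)=\eta(k)\,c(s(k))^{-1}.$$
This is a representation of $S$, and $\eta(g)\eta^\flat(k)\eta(g)^{-1}=\eta^\flat(gkg^{-1})$. Its restriction to $S\cap K'$ commutes with $c$.

### The even representations

Let $\lambda\in\mathfrak l^+$ be integral with $\lambda|_{\mathfrak t}=\nu$, and put $R=L_\lambda K'$. Choose $\mathfrak p\supset\mathfrak t$ as in (AK). Since $\mathfrak p$ is isotropic, it lies in $\mathfrak k_{\mathbb C}$. So holomorphic induction can be carried out first to the open subgroup $R$ of $K$. This gives representations $\Sigma_{\lambda,\chi}$ of $R$, on which $T$ acts by $e^{i\nu}$, with
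$$\pi_{\lambda,\chi}=\operatorname{Ind}_R^L\Sigma_{\lambda,\chi},\qquad \Sigma_{\lambda,\chi\epsilon}\simeq\Sigma_{\lambda,\chi}\otimes\epsilon\quad(\epsilon\in\widehat{K/K'}). \tag{7}$$
The second equivalence is multiplication of sections by a locally constant character.

We choose $(K',s)$ at one point of each $L$-orbit in $\Omega$, and $\mathfrak p$ at one point of each $L$-orbit in $\mathfrak l^+$. We transport these choices by $L$. This is consistent, because they are invariant under the stabilizers.

**Lemma 9.** *The representation $\xi_{\lambda,\chi}=\Sigma_{\lambda,\chi}|_{K'}$ is irreducible, and its class has stabilizer $R$ in $K$. If $\xi_{\lambda',\chi'}$ is equivalent to a $K$-conjugate of $\xi_{\lambda,\chi}$, then $(\lambda',\chi')$ is $K$-conjugate to $(\lambda,\chi\epsilon)$ for some $\epsilon\in\widehat{K/K'}$.*

*Proof.* Put $\sigma_{\lambda,\chi}=\operatorname{Ind}_R^K\Sigma_{\lambda,\chi}$. By (AK) and Mackey's theorem, these representations are irreducible, and they are equivalent exactly when their parameters are $K$-conjugate. Decomposing under $K/K'$ and using (7) gives
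$$\operatorname{Hom}_{K'}(\sigma_{\lambda,\chi},\sigma_{\lambda',\chi'})\cong\bigoplus_\epsilon\operatorname{Hom}_K(\sigma_{\lambda,\chi\epsilon},\sigma_{\lambda',\chi'}).$$
This proves the last assertion.

For equal parameters, a summand is nonzero exactly when $\epsilon|_{L_\lambda}=1$. So the commutant of $\sigma_{\lambda,\chi}|_{K'}$ has dimension $[K:R]$. This restriction is the sum of $[K:R]$ conjugates of $\xi_{\lambda,\chi}$. These conjugates must therefore be irreducible and pairwise inequivalent. ∎

### Clifford data

By Lemma 4, we may regard Clifford data at $\lambda$ as $(L_\lambda,E)$-modules. Say that an $(L_\lambda,E)$-module $\tau$ has *type* $\chi\in X(\lambda)$ if $\tau^\flat=\chi$ on $L_\lambda\cap K'$. An irreducible module of type $\chi$ is a Clifford datum.

Conversely, every Clifford datum $\tau$ has a type. Fix $\chi_0\in X(\lambda)$. On $L_\lambda^0$ we have $\tau^\flat=\chi_0$, so $\tau^\flat$ is trivial on commutators. For $k\in L_\lambda\cap K'$, the even operator $\tau^\flat(k)$ thus commutes with $\tau$ and $c$, and so is a scalar. The character $\tau^\flat\chi_0^{-1}$ of $(L_\lambda\cap K')/L_\lambda^0$ extends to the abelian group $L_\lambda/L_\lambda^0$. Multiplying $\chi_0$ by an extension gives a type.

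For $\tau$ of type $\chi$, put
$$\theta_{\tau,\chi}(lk)=\chi(l)^{-1}\tau(l)\,c(s(k))\qquad(l\in L_\lambda,\ k\in K').$$
This identifies the modules of type $\chi$ with the $(R,E)$-modules $\theta$ satisfying $\theta^\flat|_{K'}=1$. The inverse is $\theta\mapsto\chi\cdot\theta|_{L_\lambda}$. Since $R/K'$ is finite, irreducible modules of this kind are finite-dimensional. They exist, as one sees by inducing from $K'$ a graded Clifford module with the action $c\circ s$.

Now define
$$\boxed{\ \Pi_{\lambda,\tau}=\mathcal F\Big(\operatorname{Ind}_R^L\big(\Sigma_{\lambda,\chi}\otimes\theta_{\tau,\chi}\big)\Big).\ } \tag{8}$$
Here $\Sigma_{\lambda,\chi}$ is purely even, and $X\in U$ acts on the induced space by $(\rho(X)f)(l)=(1\otimes c(l^{-1}X))f(l)$.

Two types of $\tau$ differ by the restriction of a character of $K/K'$. By (7), the class of $\Pi_{\lambda,\tau}$ does not depend on $\chi$. The construction is $L$-equivariant, so by Lemma 4 it defines a map on $\mathcal X/G$. It commutes with parity change.

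**Lemma 10.** *The functor $\tau\mapsto\operatorname{Ind}_R^K(\Sigma_{\lambda,\chi}\otimes\theta_{\tau,\chi})$ is an equivalence from modules of type $\chi$ to those $(K,E)$-modules $\eta$ for which $\eta^\flat|_{K'}$ is a direct sum of $K$-conjugates of $\xi=\xi_{\lambda,\chi}$.*

*Proof.* Given such an $\eta$, its $\xi$-isotypic subspace is graded and invariant under $c$ and $R$. By Lemma 9, its translates under $K/R$ are mutually orthogonal. So $\eta$ is induced from it, and morphisms correspond to morphisms of these subspaces.

The isotypic subspace is $\xi\otimes M$, where $M=\operatorname{Hom}_{K'}(\xi,\eta^\flat)$. The grading and $c$ act on the factor $M$. The formula
$$\theta(g)m=\eta(g)\,m\,\Sigma_{\lambda,\chi}(g)^{-1}\qquad(g\in R)$$
makes $M$ an $(R,E)$-module with $\theta(k)=c(s(k))$ for $k\in K'$. The isotypic subspace is then $\Sigma_{\lambda,\chi}\otimes\theta$. This gives the inverse functor. ∎

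**Proof of Theorem 1(a).** By Lemmas 7 and 10 and Theorem 5, $\Pi_{\lambda,\tau}$ is irreducible.

Suppose $\Pi_{\lambda,\tau}\simeq\Pi_{\lambda',\tau'}$. The corresponding representations of $\mathcal M$ are equivalent, so their spectral measures are concentrated on the same orbit. After conjugating, $\lambda|_{\mathfrak t}=\lambda'|_{\mathfrak t}=\nu$. By Lemma 7, the two $(K,E)$-modules are equivalent. By Lemma 9, after a further conjugation we have $\lambda'=\lambda$ and $\chi'=\chi\epsilon$. Then $\tau'$ also has type $\chi$, and Lemma 10 gives $\tau'\simeq\tau$. ∎

**Proof of surjectivity in Theorem 1(b).** Assume the orbit condition, and let $\mathcal K\in\operatorname{Rep}_\Omega(\mathcal M)$ be irreducible. By Proposition 6 and Lemma 8, $\mathcal K|_L$ is a finite sum of representations $\pi_{\lambda,\chi}$. So $\mathsf e(L\nu)\neq0$ for some $\nu\in\Omega$. This projection is an endomorphism of $\mathcal K$, so it equals $1$. By Lemma 7, $\mathcal K=\operatorname{Ind}_K^L\eta$ for an irreducible $(K,E)$-module $\eta$.

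As a representation of $K$, $\eta$ has a finite-dimensional commutant. That commutant contains the commuting skew-adjoint operators $c(\operatorname{spin}J_j)$. Choose a $K$-irreducible subspace on which they are scalars. Then $\eta^\flat$ is also irreducible on this subspace, and $T$ acts by $e^{i\nu}$. By Mackey's theorem and Lemma 8, this subrepresentation of $\eta^\flat$ is some $\sigma_{\lambda,\chi}$ with $\lambda|_{\mathfrak t}=\nu$.

Hence $\eta^\flat|_{K'}$ contains $\xi_{\lambda,\chi}$. The isotypic subspaces of its $K$-conjugates span a nonzero submodule, which must be all of $\eta$. By Lemma 10, $\mathcal F(\mathcal K)\simeq\Pi_{\lambda,\tau}$ for a Clifford datum $\tau$. Theorem 5 finishes the proof. ∎

## 8. The exponential case

**Proof of Theorem 1(c).** Coadjoint orbits of an exponential group are locally closed and have connected stabilizers [B]. So they are integral, and (b) applies. Since $G_\lambda$ is connected and simply connected, a Clifford datum is just an irreducible graded $\mathrm{Cl}(E_\lambda)$-module. Up to parity change there is exactly one. ∎

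**Proof of Theorem 1(d).** The hypothesis implies that $G$ is exponential and that $\mathfrak w=0$, so $\mathcal M=\mathcal G$. The stabilizers $K$ are connected, because $\mathfrak t^*$ is a module of exponential type [B, Ch. I]. Their Lie algebras act on $E$ by skew-symmetric operators without nonzero imaginary eigenvalues, hence trivially. So $s=1$ and $R=K'=K$. By (8), $\Pi_{\lambda,\tau}|_G$ is a multiple of the Kirillov–Bernat representation $\pi_\lambda$.

Restriction therefore defines a map $r:\widehat{\mathcal G}\to\widehat G$. By (c), its nonempty fibres are the parity classes, and its image is $\{\pi_\lambda:\lambda\in\mathfrak g_0^+\}$. We show that $r$ is continuous and closed.

The construction of $\mathcal A$ in [NS2] gives a $*$-homomorphism $\iota:C^*(G)\to\mathcal A$ such that composition with $\iota$ is restriction to $G$. For an ideal $I\subset C^*(G)$, the set $r^{-1}(\operatorname{hull}I)$ consists of the representations that annihilate $\iota(I)$. It is closed, so $r$ is continuous.

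For a closed ideal $J\subset\mathcal A$, we claim that
$$r(\operatorname{hull}J)=\operatorname{hull}(\iota^{-1}J).$$
The inclusion $\subset$ is clear. Conversely, every irreducible representation of the subalgebra $C^*(G)/\iota^{-1}J$ of $\mathcal A/J$ is contained in the restriction of an irreducible representation of $\mathcal A/J$ [D, 2.10.2]. This proves the claim, so $r$ is closed.

Thus $r$ induces a homeomorphism of $\widehat{\mathcal G}/\text{parity}$ onto its image. By [LL], the Kirillov–Bernat map $\mathfrak g_0^*/G\to\widehat G$ is a homeomorphism, and (d) follows. ∎

## 9. Examples

**The Fock factor is needed.** On $L^2(\mathbb R)\otimes\mathbb C^{1|1}$, let $a$ and $b$ be the bosonic and fermionic annihilation operators. Put $Q=a^*b+b^*a$, so that $Q^2=a^*a+b^*b$. The operators $1$, $Q$, $Q^2$, and the real and imaginary parts of $a$ and $b$ define, through (1), a Lie superalgebra whose even part is the oscillator algebra.

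In this irreducible representation, $[[\mathfrak g_1,\mathfrak g_1],\mathfrak g_1]$ acts nontrivially, through $b$ and $b^*$. That space acts trivially in every representation specially induced from a Clifford module as in [S].

**$\mathcal G$ can be type I when $G$ is not, even if $\mathfrak j=0$.** Let $\mathfrak g_1=\mathbb C^2$ and $\mathfrak g_0=\langle D,D',D''\rangle\ltimes\mathbb C^2$, with $[D,D']=D''$ central. Let $D$ act on $\mathfrak g_1$ by $\operatorname{diag}(i,i\sqrt2)$, and on the even $\mathbb C^2$ by twice this matrix. The other even generators act trivially on both copies of $\mathbb C^2$. For $X=(x_1,x_2)\in\mathfrak g_1$, put
$$[X,X]=(x_1^2,x_2^2)+|X|^2D''.$$
Write $(w_1,w_2)$ for the restriction of $\lambda$ to the even $\mathbb C^2$. Then
$$\mathfrak g_0^+=\{\lambda:\ |w_1|,|w_2|\le\lambda(D'')\}.$$
Its orbits are closed and diffeomorphic to $\mathbb R^2$ when $\lambda(D'')>0$, and are points otherwise. So $\mathcal G$ is type I. But $G$ has the Mautner group as a quotient, so $G$ is not type I.

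**The hypothesis in (d) cannot be weakened to that of (c).** Let $\mathfrak g_0=\mathbb RD\oplus\mathbb RH$ be abelian and $\mathfrak g_1=\mathbb C$, with $H$ central, $[D,X]=iX$ and $[X,X]=|X|^2H$. The space of nonnegative orbits is the half-plane $\{(d,z):z\ge0\}$.

For $z>0$, the representation attached to $(d,z)$ restricts to $G$ as the sum of the characters $(d\pm\frac12,z)$. As $z\to0$, its odd operators tend to zero, and it converges to both $(d+\frac12,0)$ and $(d-\frac12,0)$. So $\widehat{\mathcal G}/\text{parity}$ is not Hausdorff.
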